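\documentclass[11pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,mathtools,tikz,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newcommand{\dfn}[1]{\textcolor{blue}{\emph{#1}}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\sfp}{\mathsf{P}}
\newcommand{\sfq}{\mathsf{Q}}
\newcommand{\sfv}{\mathsf{V}}
\newcommand{\hatz}{\widehat{0}}
\newcommand{\hato}{\widehat{1}}
\newcommand{\calv}{\mathcal{V}}
\newcommand{\cale}{\mathcal{E}}
\newcommand{\calb}{\mathcal{B}}
\newcommand{\bft}{\mathbf{t}}
\newcommand{\rowb}{\operatorname{Row}^{\mathrm{B}}}
\newcommand{\sbar}{\overline{\sigma}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}
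\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tog}{Tog}

\title{Linearity and periodicity in the birational toggle group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Birational rowmotion, rowvacuation, toggle group, singularity confinement, root posets}

\begin{document}

\begin{abstract}
Birational rowmotion and rowvacuation are elements of the birational toggle group of a poset. We show that the birational toggle group of every finite poset embeds in $\GL_N(\zz)$, and that all of its elements confine their singularities. Following these singularities through the poset yields a local obstruction to periodicity. We deduce that birational rowmotion on a crystallographic root poset is periodic exactly in the coincidental types; that for $\sfp$ connected and graded and $n\geq 3$, it is periodic on $\sfp\times[n]$ exactly when $\sfp$ is a chain; and that it can be periodic on a distributive lattice only if the lattice is planar. In particular, periodicity of piecewise-linear rowmotion does not imply periodicity of birational rowmotion.
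\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

This paper concerns a group of birational maps attached to a finite poset $\sfp$. Form $\widehat{\sfp}$ by adding a least element $\hatz$ and a greatest element $\hato$, and let $D(p)$ and $U(p)$ be the sets of lower and upper covers of $p$ in $\widehat{\sfp}$. Attach a variable $x_p$ to each $p\in\sfp$, and put $x_{\hatz}=1$ and $x_{\hato}=\kappa$, where $\kappa>0$ is fixed. The \dfn{birational toggle} $t_p$ of Einstein and Propp~\cite{EP} changes only the coordinate $x_p$, by
\[ x_p\longmapsto \frac{\sum_{u\in D(p)}x_u}{x_p\sum_{w\in U(p)}x_w^{-1}}. \]
These involutions generate the \dfn{birational toggle group} $\Tog(\sfp)$. Toggling once at every element, from top to bottom, gives \dfn{birational rowmotion} $\rowb$. Its tropicalization is piecewise-linear (PL) rowmotion, which in turn specializes to rowmotion of order filters. We call $\sfp$ \dfn{periodic} if $\rowb$ has finite order.

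For a few posets these maps behave remarkably well. Grinberg and Roby~\cite{GR1,GR2} proved that graded forests, products of two chains, and Type~A root posets are periodic. Okada~\cite{Okada} did the same for all minuscule posets, and Johnson and Liu~\cite{JL} for trapezoids, which include the Type~B root posets. Hopkins and Joseph~\cite{HJ} showed that another element of the toggle group, rowvacuation, lifts the Lalanne--Kreweras involution when $\sfp$ is the Type~A root poset, and they proposed studying it on other posets.

Much less is known outside these families, and two questions stand out. First, why are periodic posets so rare? Combinatorial rowmotion has order dividing twice the Coxeter number on \emph{every} crystallographic root poset~\cite{Pan,AST}, yet birational rowmotion has infinite order in Type~$D_4$~\cite{GR2}. To our knowledge, negative results of this kind have been obtained one poset at a time, by computation. Second, can a birational identity fail when its tropicalization holds? To approach these questions we first prove a structure theorem which needs no hypothesis on $\sfp$.

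Say that an irreducible polynomial, other than a variable, \dfn{occurs} in a birational map $g$ if it divides the numerator or denominator of some coordinate of $g$, written in lowest terms. Let $\deg g$ be the degree of $g$ as a map of projective space.

\begin{thm} \label{thm:linear}
For every finite poset $\sfp$ there is an integer $N$ such that:
\begin{itemize}
\item there is an injective homomorphism $\rho\colon\Tog(\sfp)\to\GL_N(\zz)$;
\item $\deg g$ is a fixed linear function of the entries of $\rho(g^{-1})$;
\item at most $N$ irreducible polynomials (up to scalars) occur in any $g\in\Tog(\sfp)$, and their exponents are bounded independently of $g$;
\item no irreducible polynomial occurs in more than $N$ consecutive powers of $g$.
\end{itemize}
\end{thm}

So every identity among birational toggles is equivalent to an identity among integer matrices. The last item is known as \dfn{singularity confinement}~\cite{GRP}. The closest earlier work is that of Galashin and Pylyavskyy~\cite{GPR}. They generalized birational rowmotion to the ``$R$-system'' of a strongly connected digraph, and explained singularity confinement for many digraphs by means of the Laurent phenomenon. Our proof gives confinement for all $R$-systems (Corollary~\ref{cor:R}).

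For a graded poset we can follow the singularities closely enough to obstruct periodicity. Call $p\in\sfp$ \dfn{tame} if
\begin{itemize}
\item all the elements of $D(p)$ have the same set of lower covers; or
\item $\#D(p)=2$ and $D(p)=U(b)$ for some $b$.
\end{itemize}
Otherwise call $p$ \dfn{wild}. Two sets \dfn{cross} if they intersect and neither contains the other.

\begin{thm} \label{thm:obstruction}
If a graded poset has wild elements $p$ and $p'$ for which $D(p)$ and $D(p')$ cross, then it is not periodic.
\end{thm}

The hypothesis involves only three consecutive ranks, and the rest of the poset is arbitrary. Figure~\ref{fig:wild} shows two instances. This makes it possible to treat infinite families. We write $[n]$ for the chain with $n$ elements and $J(\sfq)$ for the lattice of order ideals of $\sfq$.

\begin{thm} \label{thm:families} \hfill
\begin{enumerate}
\item[(a)] The root poset of an irreducible crystallographic root system is periodic if and only if the type is coincidental, that is, $A_n$, $B_n$, $C_n$, or $G_2$.
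\item[(b)] For $\sfp$ connected and graded and $n\geq 3$, the poset $\sfp\times[n]$ is periodic if and only if $\sfp$ is a chain.
\item[(c)] If $J(\sfq)$ is periodic, then $\sfq$ has width at most two, so that $J(\sfq)$ is planar. In particular, a product of nontrivial chains is periodic if and only if it has at most two factors.
\end{enumerate}
\end{thm}

The ``if'' statements are the known results cited above; the converses are new. Part~(b) also answers the second question. Let $\sfv$ be the poset with one minimal element covered by two maximal ones. Hopkins~\cite{Hop} conjectured, and Adenbaum~\cite{Ade} proved, that the $2(n+2)$th power of PL rowmotion on the ``chain of V's'' $\sfv\times[n]$ is the identity.

\begin{cor} \label{cor:V}
For every $n\geq 3$, rowmotion on $\sfv\times[n]$ has finite order at the PL level and infinite order at the birational level. Hence tropicalization, as a homomorphism from the birational toggle group to the PL toggle group, need not be injective.
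\end{cor}

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.7]
\draw[thick] (0,0)--(0.5,1) (1,0)--(1.5,1) (3,0)--(2.5,1) (2,0)--(0.5,1) (2,0)--(1.5,1) (2,0)--(2.5,1);
\draw[thick] (1.5,1)--(2.5,2)--(2.5,1) (0.5,2)--(1.5,3)--(2.5,2) (1.5,2)--(1.5,4);
\draw[very thick,red] (1.5,1)--(0.5,2)--(0.5,1)--(1.5,2)--(2.5,1);
\foreach \x/\y in {0/0,1/0,2/0,3/0,0.5/1,1.5/1,2.5/1,2.5/2,1.5/3,1.5/4}
  {\draw[fill=white] (\x,\y) circle [radius=0.12];}
\foreach \x/\y in {0.5/2,1.5/2} {\draw[red,fill=red] (\x,\y) circle [radius=0.14];}
\begin{scope}[shift={(8,0)}]
\draw[thick] (0,0)--(0,2) (-1,2)--(-1,1)--(0,0)--(1,1)--(1,2) (-1,2)--(0,1)--(1,2);
\draw[very thick,red] (-1,2)--(-1,3)--(0,2)--(1,3)--(1,2);
\foreach \x/\y in {0/0,0/1,0/2,-1/1,-1/2,1/1,1/2}
  {\draw[fill=white] (\x,\y) circle [radius=0.12];}
\foreach \x/\y in {-1/3,1/3} {\draw[red,fill=red] (\x,\y) circle [radius=0.14];}
\end{scope}
\end{tikzpicture}
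\caption{The root poset of Type $D_4$ and the poset $\sfv\times[3]$. In each, the two red elements are wild and their sets of lower covers cross.} \label{fig:wild}
\end{figure}

Our methods borrow from the theory of discrete integrable systems. Linearizing a birational map on a group of divisor classes is familiar from Sakai's work on Painlev\'e equations~\cite{Sakai}, and the use of an invariant volume form to select the divisors follows Gross, Hacking, and Keel~\cite{GHK}. Our count of zeros and poles is in the spirit of Halburd's method~\cite{Hal}, and it plays the part that subadditive labelings play in the classification of Zamolodchikov periodic quivers~\cite{GPZ}. The observation which makes these ideas apply to all posets is that one conserved Laurent polynomial leaves room for only finitely many kinds of singularity.

\medskip

The paper is organized as follows. Section~\ref{sec:basics} collects what we need about toggles and valuations. We prove Theorem~\ref{thm:linear} in Section~\ref{sec:linear} and Theorem~\ref{thm:obstruction} in Section~\ref{sec:obstruction}. Section~\ref{sec:families} contains the applications, and Section~\ref{sec:future} lists some problems left open.

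\section{Toggles and valuations: definitions and basics} \label{sec:basics}

All posets are finite and nonempty. If $\sfp$ is graded of rank $r$, then its minimal elements have rank $0$, its maximal elements have rank $r$, and we set $\rk(\hatz)=-1$ and $\rk(\hato)=r+1$. For $S\subseteq\widehat{\sfp}$ put
\[ \sigma_S\coloneqq\sum_{u\in S}x_u, \qquad \sbar_S\coloneqq\sum_{u\in S}x_u^{-1}. \]

\subsection{Toggling}

The substitution $x_p\mapsto\kappa/x_p$ carries the toggles of $\sfp$ to those of the dual poset. Hence $\sfp$ is periodic if and only if its dual is.

For graded $\sfp$, the \dfn{rank toggle} $\bft_i$ is the product of the commuting toggles $t_p$ with $\rk(p)=i$, and $\rowb=\bft_0\bft_1\cdots\bft_r$. Because $\bft_i$ and $\bft_j$ commute for $|i-j|>1$, the products of $\bft_0,\ldots,\bft_r$ in all possible orders are conjugate (see~\cite{SW}). So $\rowb$ has the same order as the map which toggles first all even ranks and then all odd ranks.

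The \dfn{potential} and the \dfn{volume form} of an arbitrary poset $\sfp$ are
\[ W_\sfp\coloneqq\sum_{u\lessdot w\text{ in }\widehat{\sfp}}\frac{x_u}{x_w}, \qquad \omega\coloneqq\bigwedge_{p\in\sfp}\dlog x_p, \]
where $\dlog f=df/f$. In the graded case we write $W_\sfp=W_{-1}+W_0+\cdots+W_r$, where $W_j$ collects the terms with $\rk(u)=j$. That rowmotion conserves the potential is known (cf.~\cite{GPR}).

\begin{prop} \label{prop:conserved}
Each toggle fixes $W_\sfp$ and negates $\omega$. If $\sfp$ is graded, then $\bft_i$ exchanges $W_{i-1}$ with $W_i$ and fixes the other $W_j$.
\end{prop}

\begin{proof}
The terms of $W_\sfp$ containing $x_p$ add up to $\sigma_{D(p)}/x_p+x_p\sbar_{U(p)}$, and $t_p$ exchanges these two summands. Moreover, $t_p$ replaces $\dlog x_p$ by $-\dlog x_p$ plus a form in the other variables.
\end{proof}

\subsection{Valuations}

Let $K=\cc(x_1,\ldots,x_d)$ and $\omega=\dlog x_1\wedge\cdots\wedge\dlog x_d$. Divisibility and irreducibility refer to the ring of Laurent polynomials, and $F\sim F'$ means that $F$ and $F'$ differ by a unit of this ring.

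A \dfn{divisorial valuation} $v$ of $K$ is the order of vanishing along a prime divisor on some smooth variety with function field $K$. A rational $d$-form $\eta$ also has an order $v(\eta)$ along that divisor. Writing each function as a unit times a power of a local equation of the divisor gives two standard facts:
\begin{enumerate}
\item[(V1)] $v(\dlog f_1\wedge\cdots\wedge\dlog f_d)\geq-1$ for all $f_1,\ldots,f_d\in K^\times$;
\item[(V2)] if $v(s)=1$ and $v(z_2)=\cdots=v(z_d)=0$, then $v(ds\wedge dz_2\wedge\cdots\wedge dz_d)=0$ if and only if the residues of $z_2,\ldots,z_d$ are algebraically independent over $\cc$.
\end{enumerate}
Birational maps act on valuations by $(g\cdot v)(f)\coloneqq v(f\circ g)$.

There are two basic examples. Each irreducible $F$ gives an \dfn{interior valuation} $\ord_F$, and $\ord_F(\omega)=0$. Next, each $n\in\zz^d$ grades the Laurent polynomials by $\deg x_i=n_i$. Write $f^{(j)}$ for the part of $f$ of degree $j$. For $n\neq0$, the \dfn{monomial valuation} $v_n(f)\coloneqq\min\{j\colon f^{(j)}\neq0\}$ is a positive integer multiple of a divisorial valuation.

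The next lemma is a standard type of discrepancy computation, which we include for completeness.

\begin{lemma} \label{lem:valuations}
Let $v$ be a divisorial valuation and let $n=(v(x_1),\ldots,v(x_d))$.
\begin{enumerate}
\item[(a)] We have $v(\omega)=-1$ if and only if $v$ is monomial.
\item[(b)] If $v(\omega)=0$, then there is an irreducible $F$, homogeneous for the grading by $n$, such that for all Laurent polynomials $f$,
\begin{equation} \label{eq:vnF}
v(f)=\min_j\big(j+\ord_F f^{(j)}\big).
\end{equation}
In particular, if $n=0$ then $v=\ord_F$.
\end{enumerate}
\end{lemma}

\begin{proof}
A monomial change of coordinates alters $\omega$ only by a sign, so assume $n=(k,0,\ldots,0)$ with $k\geq0$. Let $R$ be the ring of Laurent polynomials in those variables which have valuation zero, and consider the prime ideal $\mathfrak p=\{f\in R\colon v(f)>0\}$.

Suppose $\mathfrak p=0$. Then $k>0$, since $v$ is nontrivial. The nonzero terms of a sum $\sum_j x_1^jf_j$ with $f_j\in R$ have distinct valuations $jk$. Thus $v=v_n$ and $k=1$, and $v(\omega)=-1$ by~(V2).

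Suppose instead that $\mathfrak p$ has height $c\geq1$, so that $v$ is not monomial. Choose generators $F_1,\ldots,F_c$ of the maximal ideal of the regular local ring $R_{\mathfrak p}$, and variables $z_1,\ldots,z_e$ of $R$ whose residues form a transcendence basis of its residue field. Their differentials are a basis of the module of differentials of $R_{\mathfrak p}$. So, up to a unit of $R_{\mathfrak p}$, the form $\omega$ equals
\[ \dlog x_1\wedge dF_1\wedge\cdots\wedge dF_c\wedge dz_1\wedge\cdots\wedge dz_e, \]
with the first factor omitted if $k=0$. By (V1), $v(\omega)\geq v(F_1)+\cdots+v(F_c)-1\geq0$. This proves~(a).

If $v(\omega)=0$, the same inequality forces $c=1$. Then $\mathfrak p$ is generated by an irreducible $F$ with $v(F)=1$, and $v$ agrees with $\ord_F$ on $R$. This proves (b) when $k=0$. When $k>0$, we may replace $\dlog x_1$ by $\dlog(x_1/F^k)$ in the displayed form. By (V2), the residue of $x_1/F^k$ is transcendental over the residue field of $R_{\mathfrak p}$. Now $x_1^jf_j$ equals $(x_1/F^k)^jF^{jk+\ord_Ff_j}$ times a unit of $R_{\mathfrak p}$. So the terms of least valuation in $\sum_jx_1^jf_j$ cannot cancel, which is~\eqref{eq:vnF}.
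\end{proof}

\begin{example}
Label the root poset of Type $A_2$ with $x,y$ at the bottom and $z$ at the top, so that $W_\sfp=1/x+1/y+(x+y)/z+z/\kappa$. The birational Lalanne--Kreweras involution of~\cite{HJ}, in order filter coordinates, is
\[ g(x,y,z)=\left(\frac{\kappa(x+y)}{xz},\frac{\kappa(x+y)}{yz},\frac{\kappa(x+y)}{xy}\right). \]
The valuation $g\cdot\ord_{x+y}$ has $n=(1,1,1)$. It is nonnegative on $W_\sfp$, because $W_\sfp\circ g=W_\sfp$. By~\eqref{eq:vnF}, its polynomial $F$ must divide $W_\sfp^{(-1)}=1/x+1/y$. Hence $F\sim x+y$.
\end{example}

\section{The birational toggle group is linear} \label{sec:linear}

In this section $W$ is any Laurent polynomial in $x_1,\ldots,x_d$ whose Newton polytope contains the origin in its interior. Equivalently, $v_n(W)<0$ for all $n\neq0$. It follows that for each constant $C$ only finitely many $n$ satisfy $v_n(W)\geq-C$. Let $G(W)$ be the group of birational maps which fix $W$ and send $\omega$ to $\pm\omega$.

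The potential $W_\sfp$ is an example. Indeed, if $n_p\neq0$, then the degrees of the terms $x_u/x_w$ along a maximal chain of $\widehat{\sfp}$ through $p$ sum to zero and are not all zero. By Proposition~\ref{prop:conserved}, $\Tog(\sfp)\subseteq G(W_\sfp)$.

\subsection{The representation}

Let $\calv$ be the set of divisorial valuations with $v(\omega)=0$ and $v(W)\geq0$. It is stable under $G(W)$ and contains all interior valuations. Let $\cale$ be the set of its remaining, \dfn{exceptional}, elements. By Lemma~\ref{lem:valuations}(b), these are the $v\in\calv$ which are nonzero on some variable. Therefore
\begin{equation} \label{eq:occurs}
F\text{ occurs in }g\quad\Longleftrightarrow\quad g\cdot\ord_F\in\cale.
\end{equation}

\begin{prop} \label{prop:finite}
The set $\cale$ is finite.
\end{prop}

\begin{proof}
Each $v\in\cale$ is determined through~\eqref{eq:vnF} by a pair $(n,F)$ with $n\neq0$. Put $m=-v_n(W)>0$. Since $v(W)\geq0$, the power $F^m$ divides $W^{(-m)}$. But $W^{(-m)}$ is one of the finitely many nonzero subsums of the terms of $W$. So there are finitely many possibilities for $F$ up to a unit, and for $m$, and hence also for~$n$.
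\end{proof}

Let $e_1,\ldots,e_d$ be the standard basis of $\zz^d$ and let $e_0=-(e_1+\cdots+e_d)$. Put $\calb=\{v_n\colon n\neq0,\ v_n(W)\geq-C\}$, with $C$ so large that $n=\pm e_i$ and $n=\pm2e_i$ are included for $0\leq i\leq d$. This set is finite, and it is stable under $G(W)$ by Lemma~\ref{lem:valuations}(a).

For $f\in K^\times$, let $\dv f\coloneqq\sum_vv(f)[v]$, an element of the free abelian group on $\calv\sqcup\calb$. The quotient of that group by all the $\dv f$ is the \dfn{class group} $\Cl(W)$. Since $g\cdot\dv f=\dv(f\circ g^{-1})$, the group $G(W)$ acts on $\Cl(W)$.

\begin{prop} \label{prop:rep}
The group $\Cl(W)$ is free abelian of rank $N=\#\cale+\#\calb-d$. An element of $G(W)$ which acts trivially on it is a rescaling $x_i\mapsto c_ix_i$.
\end{prop}

\begin{proof}
The group $K^\times$ is generated by the constants, the variables, and one irreducible $F$ for each interior valuation. The relation $\dv F=0$ reads
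\begin{equation} \label{eq:eliminate}
[\ord_F]=-\sum_{v\in\cale\sqcup\calb}v(F)[v],
\end{equation}
and eliminates the generator $[\ord_F]$. The relation $\dv x_i=0$ eliminates $[v_{e_i}]$, for $1\leq i\leq d$. The other $N$ generators form a basis.

Suppose $g$ acts trivially, and let $v\in\cale\sqcup\calb$. Then $[g\cdot v]-[v]=\dv f$ for some $f$. No interior valuation is negative on $f$, so $f$ is a Laurent polynomial. If it were nonconstant, then for some $i$ and some choice of sign both $v_{\pm e_i}(f)$ and $v_{\pm2e_i}(f)$ would be negative. But $\dv f$ has at most one negative coefficient. So $f$ is constant and $g\cdot v=v$.

Thus $g$ permutes the interior valuations, and each $x_i\circ g$ is a constant times a monomial. Since $g$ fixes every $v_{e_j}$, that monomial is $x_i$.
\end{proof}

\begin{prop} \label{prop:degree}
There are a class $H\in\Cl(W)$ and a homomorphism $\delta\colon\Cl(W)\to\zz$ such that $\deg g=\delta(g^{-1}\cdot H)$ for all $g\in G(W)$.
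\end{prop}

\begin{proof}
Normalize each irreducible $F$ to be a polynomial divisible by no variable. Set $\delta[\ord_F]=\deg F$, set $\delta[v_{e_i}]=1$ for $0\leq i\leq d$, and set $\delta=0$ on all other generators. Then $\delta$ kills each $\dv F$ and each $\dv x_i$, so it is defined on $\Cl(W)$.

Write $x_i\circ g=Q_i/Q_0$, where the polynomials $Q_0,\ldots,Q_d$ have no common factor. Then $\deg g=\max_i\deg Q_i$. Let $\ell=c_0+c_1x_1+\cdots+c_dx_d$ and $L_g=\sum_ic_iQ_i$, so that $\ell\circ g=L_g/Q_0$. If $c$ avoids a finite union of proper subspaces, then $\deg L_g=\deg g$, and $L_g$ is divisible by no variable and by no polynomial occurring in $g$. We may also assume that all $c_i\neq0$, and that $v(\ell)=\min(0,v(x_1),\ldots,v(x_d))$ for the finitely many $v\in\cale\sqcup\calb$. By~\eqref{eq:eliminate}, the class $H=[\ord_\ell]$ then depends on neither $c$ nor $g$.

Let $F$ be an irreducible factor of $L_g$. By~\eqref{eq:occurs}, $g\cdot\ord_F$ is interior, and its value on $\ell$ is $\ord_FL_g>0$. So $g\cdot\ord_F=\ord_\ell$ and $\ord_FL_g=1$. Hence $L_g$ is irreducible and $\ord_{L_g}=g^{-1}\cdot\ord_\ell$. Now apply $\delta$.
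\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Let $\rho$ be the action on $\Cl(W_\sfp)$. A rescaling which fixes $W_\sfp$ fixes each term $x_u/x_w$, and is the identity because $x_{\hatz}=1$. So the first two items follow from Propositions~\ref{prop:rep} and~\ref{prop:degree}.

By~\eqref{eq:occurs}, at most $\#\cale\leq N$ polynomials occur in $g$, and their exponents are among the numbers $v(x_p)$ with $v\in\cale$. Finally, suppose $g^k\cdot\ord_F\in\cale$ for $N+1$ consecutive values of $k$. Two of these valuations coincide, so the entire $g$-orbit of $\ord_F$ lies in $\cale$. This is absurd, as $\ord_F\notin\cale$.
\end{proof}

\begin{cor} \label{cor:growth}
Let $g\in\Tog(\sfp)$. The sequence $\deg g^k$ satisfies a linear recurrence with constant coefficients, and $\lim_k(\deg g^k)^{1/k}$ is an algebraic integer. Moreover, $g$ has finite order if and only if the polynomials occurring in $g,g^2,g^3,\ldots$ have bounded degree.
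\end{cor}

\begin{proof}
The recurrence comes from the Cayley--Hamilton theorem, and the limit is the absolute value of an eigenvalue of $\rho(g^{-1})$. For the last claim, let $v\in\cale\sqcup\calb$. Then $g^{-k}\cdot v$ either lies in $\cale\sqcup\calb$ or is $\ord_F$ for some $F$ occurring in $g^k$. By~\eqref{eq:vnF}, the coefficients in~\eqref{eq:eliminate} are bounded in terms of $\deg F$. So if those degrees are bounded, then $\rho(g^{-k})$ takes finitely many values and $g$ has finite order. The converse is clear.
\end{proof}

\begin{remark}
The first two assertions of Corollary~\ref{cor:growth} are false for general birational maps~\cite{HP,BDJK}. Note also that, as a finitely generated subgroup of $\GL_N(\zz)$, the group $\Tog(\sfp)$ is residually finite, is virtually torsion-free, and satisfies the Tits alternative.
\end{remark}

\subsection{$R$-systems}

Let $A=(a_{ij})_{0\leq i,j\leq d}$ be the weighted adjacency matrix of a strongly connected digraph with positive edge weights. Galashin and Pylyavskyy~\cite{GPR} showed that the equations
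\begin{equation} \label{eq:R}
\sum_ja_{ij}\frac{x_j}{x_i}=\sum_ja_{ji}\frac{x'_i}{x'_j}\qquad(0\leq i\leq d),
\end{equation}
with $x_0=x'_0=1$, define a birational map $\varphi\colon x\mapsto x'$, the \dfn{$R$-system} of the digraph.

\begin{cor} \label{cor:R}
For every $R$-system there is an $N$ such that at most $N$ irreducible polynomials occur in each $\varphi^k$, and none occurs in more than $N$ consecutive powers. The sequence $\deg\varphi^k$ satisfies a linear recurrence.
\end{cor}

\begin{proof}
Let $W=\sum a_{ij}x_j/x_i$. Strong connectivity gives $v_n(W)<0$ for $n\neq0$. The proofs of the corresponding claims about toggles used only membership in $G(W)$, so it suffices to show that $\varphi\in G(W)$.

Summing~\eqref{eq:R} over $i$ shows that $\varphi$ fixes $W$. Let $y_i$ be the common value of the two sides of~\eqref{eq:R}, and let $M=\operatorname{diag}(y)-A$. Differentiating each side gives
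\[ dy_i=-\sum_{j=1}^dM_{ij}\frac{x_j}{x_i}\dlog x_j=\sum_{j=1}^dM_{ji}\frac{x'_i}{x'_j}\dlog x'_j. \]
Hence $dy_1\wedge\cdots\wedge dy_d=(-1)^d\Delta\,\omega=\Delta\,\varphi^*\omega$, where $\Delta=\det(M_{ij})_{1\leq i,j\leq d}$. The matrix $(M_{ij}x_j/x_i)$ is a weighted Laplacian of the digraph, so $\Delta\neq0$ by the matrix-tree theorem. Thus $\varphi^*\omega=\pm\omega$.
\end{proof}

\section{An obstruction to periodicity} \label{sec:obstruction}

Now let $\sfp$ be graded. We prove Theorem~\ref{thm:obstruction} by exhibiting two functions such that every zero of either one forces a pole of the other, one rowmotion step earlier or later. Their product over a full period then has no zeros, which positivity forbids.

Define $x_p(k)\in K$ for all integers $k\equiv\rk(p)\pmod2$ by setting $x_p(k)=x_p$ when $k\in\{0,1\}$, and
\begin{equation} \label{eq:rec}
x_p(k+1)\,x_p(k-1)=\frac{\sigma_{D(p)}(k)}{\sbar_{U(p)}(k)}.
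\end{equation}
Here $\sigma_S(k)=\sum_{u\in S}x_u(k)$, likewise for $\sbar_S(k)$, and the values at $\hatz$ and $\hato$ are always $1$ and $\kappa$. The \dfn{$k$th frame} is the labeling of $\sfp$ by whichever of $x_p(k)$ and $x_p(k+1)$ is defined. Consecutive frames differ by toggling all ranks of one parity. So $\sfp$ is periodic if and only if the $x_p(k)$ are periodic in $k$.

Fix an interior valuation $v$, and put $n_p(k)\coloneqq v(x_p(k))$. Each frame is the list of coordinates of some product $g$ of rank toggles. Applying Lemma~\ref{lem:valuations}(b) to $g\cdot v$, we see that $v$ is given by~\eqref{eq:vnF} in the variables of that frame, for a pair $(n,F)$ depending on the frame. We always have $n_{\hatz}=n_{\hato}=0$. An \dfn{ascent} of a frame is a cover $u\lessdot w$ in $\widehat{\sfp}$ with $n_w>n_u$. A frame is \dfn{flat along $T$} if $F\sim\sigma_T$ or $F\sim\sbar_T$, where $T$ is a subset of a single rank of $\sfp$.

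\begin{lemma} \label{lem:frame}
The following hold in every frame.
\begin{enumerate}
\item[(a)] Let $S$ be a nonempty subset of a rank, and let $T\subseteq S$ be the set where $n$ is smallest. Then $v(\sigma_S)=\min_Sn+1$ if $F\sim\sigma_T$, and $v(\sigma_S)=\min_Sn$ otherwise. The same holds for $\sbar$ with $-n$ in place of $n$.
\item[(b)] Every ascent $u\lessdot w$ has $n_w=n_u+1$.
\item[(c)] Suppose the frame is flat along $T$. Then every ascent has an endpoint in $T$, and its other endpoint is joined by ascents to all of $T$. If $F\sim\sigma_T$ and some ascent has its upper endpoint in $T$, then $\#T=2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $\sigma_T$ and $\sbar_T$ is irreducible or a unit, so (a) follows from~\eqref{eq:vnF}.

The valuation $v$ is nonnegative on each $W_j$ in the initial frame, and hence in every frame by Proposition~\ref{prop:conserved}. So $F^m$ divides $W_j^{(-m)}$ for all $m>0$. The exponents with which any one variable appears in $W_j$ differ by at most one, so every nonzero subsum of $W_j$ is squarefree. Therefore $W_j^{(-m)}=0$ for $m\geq2$, which is~(b). Also, $F$ divides $W_j^{(-1)}$, which is the sum of $x_u/x_w$ over the ascents with $\rk(u)=j$.

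For (c), let $T$ lie in rank $i$. A nonzero multiple of $F$ involves the variables of $T$, so $W_j^{(-1)}=0$ unless $j\in\{i-1,i\}$. Write $W_i^{(-1)}=\sum_w\sigma_{T_w}/x_w$, where $T_w$ is the set of lower endpoints of the ascents ending at $w$. Since $F$ involves only variables of rank $i$, it divides each $\sigma_{T_w}$. So each nonempty $T_w$ satisfies $\sigma_{T_w}\sim F$ and equals $T$. In the same way, if $b$ has rank $i-1$ and the ascents starting at $b$ have a nonempty set $T^b$ of upper endpoints, then $\sbar_{T^b}\sim F$ and $T^b=T$. Finally, $\sigma_T\sim\sbar_T$ forces $\#T=2$, because a simplex of dimension at least two is not centrally symmetric.
\end{proof}

Let $p$ and $p'$ be as in Theorem~\ref{thm:obstruction}. Put $S=D(p)$, $S'=D(p')$, and $I=S\cap S'$, and let $i$ be the rank containing these sets. Since $p$ is wild, $i\geq1$. For $k\equiv i\pmod2$ define
\[ f(k)\coloneqq\frac{\sigma_S(k)}{\sigma_I(k)}, \qquad f'(k)\coloneqq\frac{\sigma_{S'}(k)}{\sigma_I(k)}. \]
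Fix an element $b_0\in\sfp$ covered by some element of $I$.

\begin{lemma} \label{lem:key}
Suppose $v(f(k))>0$. Then $v(f(k))=1$, and there is a sign $\varepsilon\in\{\pm1\}$ such that $\ell=k+2\varepsilon$ satisfies
\[ v(f'(\ell))=-1\qquad\text{and}\qquad n_{b_0}(\ell+1)-n_{b_0}(\ell-1)=\varepsilon. \]
The same holds with $f$ and $f'$ exchanged.
\end{lemma}

It may help to see an instance before the proof.

\begin{example}
Denote the elements of $\sfv\times[3]$ by $a_j,b_j,c_j$ for $1\leq j\leq3$, with $a_j$ below $b_j$ and $c_j$. Take $p=b_3$ and $p'=c_3$, so that $S=\{a_3,b_2\}$ and $S'=\{a_3,c_2\}$. Let $v$ be the order of vanishing along $x_{a_3}+x_{b_2}=0$, which is a zero of $f(0)$. Run~\eqref{eq:rec} backward. The coordinates which vanish are $b_3$ at time $-1$, then $a_3$ and $b_2$ at time $-2$, then $a_2$ and $b_1$ at time $-3$. So $f'(-2)=1+x_{c_2}(-2)/x_{a_3}(-2)$ has a pole.
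\end{example}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Let $c$ be the minimum of $n_u(k)$ over $u\in S$, and let $T\subseteq S$ be the set where it is attained. By Lemma~\ref{lem:frame}(a), $v(\sigma_S(k))\leq c+1$ and $v(\sigma_I(k))\geq c$. Both must be equalities, so $v(f(k))=1$. The first equality shows that $F\sim\sigma_T$ in both of the frames $k-1$ and $k$. The second shows that $T$ meets $I$ but is not contained in $I$. Thus $p'$ covers some, but not all, of the elements of $T$.

\emph{Step 1: the two frames containing time $k$.} Work in either of these frames. By Lemma~\ref{lem:frame}(c), every ascent has an endpoint in $T$. Following chains from $\hatz$ and to $\hato$, we get $n\leq0$ below rank $i$, $n\geq0$ above rank $i$, and $n=0$ at the elements of rank $i$ outside $T$.

If $c<0$, then every cover going up from $T$ is an ascent. By Lemma~\ref{lem:frame}(c), $p'$ then covers all of $T$, which is false. If $c>0$, then $T=S$ and every cover going down from $S$ is an ascent. By Lemma~\ref{lem:frame}(c), all elements of $S$ then have the same lower covers, although $p$ is wild. So $c=0$. Hence $n$ vanishes on all of rank $i$, and $T=S$.

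If some $b$ of rank $i-1$ had $n_b<0$, then every cover going up from $b$ would be an ascent. Lemma~\ref{lem:frame}(c) would give $U(b)=S$ and $\#S=2$, again contradicting wildness. So $n$ vanishes on rank $i-1$. As there are no ascents further down, $n$ vanishes on all ranks up to $i$. On rank $i+1$, Lemma~\ref{lem:frame}(b) gives $n\in\{0,1\}$, and Lemma~\ref{lem:frame}(c) shows that $n_w=1$ implies $D(w)=S$.

\emph{Step 2: the sign.} In these two frames $F$ involves only variables of rank $i$. So the valuation of a sum $\sigma$ or $\sbar$ over a subset of any other rank is the least valuation of its terms. Taking valuations in~\eqref{eq:rec} yields
\[ n_p(k+1)+n_p(k-1)=1+\max_{w\in U(p)}n_w(k)\geq1. \]
Choose $\varepsilon$ with $n_p(k+\varepsilon)=1$. The rest of the argument is symmetric under reversal of time, so we write it for $\varepsilon=1$.

\emph{Step 3: the next frame.} Let $u$ have rank $i$. Computing in frame $k$ and using Step~1,
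\[ n_u(k+2)=\max_{w\in U(u)}n_w(k+1)=\begin{cases}1&\text{if }u\in S,\\0&\text{if }u\notin S.\end{cases} \]
The same computation gives $n(k+2)=0$ on rank $i-2$.

So in frame $k+1$, the ascents between ranks $i-1$ and $i$ are exactly the covers going down from $S$. These do not form a complete bipartite graph, since the elements of $S$ do not all have the same lower covers. By Lemma~\ref{lem:frame}(c), frame $k+1$ is not flat along any set. Hence in this frame the valuation of every sum in Lemma~\ref{lem:frame}(a) is the least valuation of its terms. As $I\subseteq S$ and $S'\not\subseteq S$, we obtain $v(\sigma_I(k+2))=1$ and $v(\sigma_{S'}(k+2))=0$. Thus $v(f'(k+2))=-1$. Finally, $n_{b_0}(k+1)=0$ by Step~1, and so~\eqref{eq:rec} gives
\[ n_{b_0}(k+3)=\min_{a\in D(b_0)}n_a(k+2)+\max_{u\in U(b_0)}n_u(k+2)=1. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:obstruction}]
Suppose that all the $x_q(k)$ have period $2m$ in $k$, and let
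\[ \Pi\coloneqq\prod_kf(k)f'(k), \]
where $k$ runs over the residues modulo $2m$ having the parity of $i$.

Let $v$ be any interior valuation. To each $k$ with $v(f(k))>0$, Lemma~\ref{lem:key} assigns an $\ell$ with $v(f(k))+v(f'(\ell))=0$. This assignment is injective modulo $2m$, because $\ell$ determines $\varepsilon$. Likewise the zeros of the $f'(k)$ are cancelled by distinct poles of the $f(\ell)$. Hence $v(\Pi)\leq0$.

Since $v$ was arbitrary, $1/\Pi$ is a Laurent polynomial. Toggles preserve positive real labelings, and on these every factor of $\Pi$ is at least $1$. So $1/\Pi$ is a Laurent polynomial bounded on $\mathbb{R}_{>0}^{\sfp}$, and must be constant. But one factor of $\Pi$ is $\sigma_S/\sigma_I$ in the original variables, and this is unbounded because $I\neq S$. This is a contradiction.
\end{proof}

\section{Root posets, products, and distributive lattices} \label{sec:families}

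All of our applications detect wild elements in the same way.

\begin{lemma} \label{lem:test}
Suppose $p$ covers elements $u$ and $u'$ with $D(u)\neq D(u')$ and $D(u)\cap D(u')=\{b\}$, where $\#U(b)\geq3$. Then $p$ is wild.
\end{lemma}

\begin{proof}
The first condition for tameness fails by hypothesis. If $D(p)=U(b')$, then $b'=b$, and so $\#D(p)\geq3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:families}(a)]
Type $A_n$ is periodic by~\cite{GR2}. Types $B_n$ and $C_n$ have the same root poset, which is a trapezoid up to duality and is periodic by~\cite{JL}. The root poset of Type $G_2$ is a graded rooted tree, which is periodic by~\cite{GR1}.

In Types $D_n$ ($n\geq4$), $E_6$, $E_7$, and $E_8$, let $\beta$ be the simple root at the branch node and $\alpha_1,\alpha_2,\alpha_3$ its neighbors. Put $u_j=\beta+\alpha_j$. Each $u_j$ covers $\beta$, and $D(u_j)=\{\beta,\alpha_j\}$. The roots $p=\beta+\alpha_1+\alpha_2$ and $p'=\beta+\alpha_1+\alpha_3$ have $D(p)=\{u_1,u_2\}$ and $D(p')=\{u_1,u_3\}$. They are wild by Lemma~\ref{lem:test}, so Theorem~\ref{thm:obstruction} applies.

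In Type $F_4$, write roots by their coefficients in the simple roots, numbered so that the highest root is $2342$. The root $0110$ is covered by $1110$, $0120$, and $0111$, and
\[ D(1110)=\{1100,0110\},\qquad D(0120)=\{0110\},\qquad D(0111)=\{0110,0011\}. \]
We have $D(1120)=\{1110,0120\}$ and $D(1111)=\{1110,0111\}$. Again Lemma~\ref{lem:test} and Theorem~\ref{thm:obstruction} apply.
\end{proof}

\begin{remark}
Birational rowvacuation and dual rowvacuation are involutions whose product is $(\rowb)^{r+2}$~\cite[\S2]{HJ}. In Type~A they differ only by the flip of the poset. Combinatorial rowvacuation continues to serve as the Lalanne--Kreweras involution in Type~D~\cite{DH}. Theorem~\ref{thm:families}(a) shows, however, that in Types D, E, and F the two birational involutions generate an infinite dihedral group.
\end{remark}

Products of two chains are periodic~\cite{GR2}, so Theorem~\ref{thm:families}(b) follows from the next proposition.

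\begin{prop} \label{prop:products}
Let $\sfp$ be a connected graded poset which is not a chain, and let $\sfq$ be graded of rank at least two. Then $\sfp\times\sfq$ is not periodic.
\end{prop}

\begin{proof}
After dualizing both posets if necessary, some $a\in\sfp$ has two upper covers $b$ and $c$. Choose $q_1\lessdot q_2\lessdot q_3$ in $\sfq$, and put $p=(b,q_3)$ and $p'=(c,q_3)$. Both cover $(a,q_3)$, only $p$ covers $(b,q_2)$, and only $p'$ covers $(c,q_2)$. So $D(p)$ and $D(p')$ cross.

The element $(b,q_1)$ is covered by $(b,q_2)$ but not by $(a,q_3)$. The only common lower cover of $(b,q_2)$ and $(a,q_3)$ is $(a,q_2)$, which is also covered by $(c,q_2)$. By Lemma~\ref{lem:test}, $p$ is wild, and so is $p'$ by symmetry. Apply Theorem~\ref{thm:obstruction}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:V}]
Birational rowmotion has infinite order by Proposition~\ref{prop:products}. Adenbaum's theorem~\cite{Ade} says that the $2(n+2)$th power of PL rowmotion fixes the $(\sfv\times[n])$-partitions of every height. By scaling and continuity, it fixes all real order-preserving labelings, for every $\kappa$. Adding a multiple of $\rk+1$ to a labeling, including its value at $\hato$, commutes with the PL toggles, and a large multiple makes any labeling order-preserving. So $(\rowb)^{2(n+2)}$ tropicalizes to the identity map.
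\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:families}(c)]
Suppose $\{q_1,q_2,q_3\}$ is an antichain of $\sfq$. Let $b$ be the ideal of elements strictly below some $q_j$, and let $e=b\cup\{q_1,q_2,q_3\}$. The interval $[b,e]$ of $J(\sfq)$ is a cube, with atoms $u_j=b\cup\{q_j\}$ and coatoms $w_j=e\setminus\{q_j\}$. Two distinct elements of a lattice have at most one common lower cover. So if an atom, say $u_1$, has a lower cover other than $b$, then $w_2$ and $w_3$ are wild by Lemma~\ref{lem:test}. Their sets of lower covers cross, and Theorem~\ref{thm:obstruction} applies. The dual argument applies if a coatom has an upper cover other than $e$.

It remains to consider the case where $D(u_j)=\{b\}$ and $U(w_j)=\{e\}$ for all $j$. If $u_1\cup\{q\}$ covered $u_1$ for some $q\notin e$, then $w_2\cup\{q\}$ would cover $w_2$. So the upper covers of the atoms all lie in the cube, and dually so do the lower covers of the coatoms. Thus~\eqref{eq:rec} reads
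\begin{align*}
x_{u_j}(k+1)\,x_{u_j}(k-1)&=x_b(k)\Big/\sum_{j'\neq j}x_{w_{j'}}(k)^{-1},\\
x_{w_j}(k+1)\,x_{w_j}(k-1)&=x_e(k)\sum_{j'\neq j}x_{u_{j'}}(k).
\end{align*}
Hence the ratios among the atoms and among the coatoms evolve autonomously, with a fixed point where all these ratios equal $1$. Let $y(k)$ be $\log(x_{u_1}(k)/x_{u_2}(k))$ or $\log(x_{w_1}(k)/x_{w_2}(k))$, according to the parity of $k$. Linearizing at the fixed point gives
\[ y(k+1)+y(k-1)=-\tfrac12\,y(k). \]
If $J(\sfq)$ were periodic, every solution of this linear recurrence would be periodic. But the roots of $2\lambda^2+\lambda+2$ are not algebraic integers, and so are not roots of unity.
\end{proof}

\section{Future directions} \label{sec:future}

\subsection{A complete classification}

Theorem~\ref{thm:obstruction} gives a necessary condition for periodicity, and we have not classified the periodic posets. In particular it says nothing about planar distributive lattices, where every element is tame. Its proof follows a singularity for only three units of time. Following singularities further should give more obstructions, and it would be interesting to see how close these come to isolating the minuscule posets among distributive lattices.

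\subsection{The kernel of tropicalization}

By Corollary~\ref{cor:V}, periodicity at the PL level is a separate classification problem, and our methods do not address it. What is the kernel of the map from the birational to the PL toggle group? How fast do the degrees of the iterates of $\rowb$ grow on $\sfv\times[n]$, and does PL rowmotion on this poset have some other birational lift of finite order?

\subsection{Smaller representations}

We made no attempt to minimize the rank of $\Cl(W_\sfp)$. It would be useful to have a small faithful representation of the group generated by the rank toggles, with a combinatorial basis, and a formula for the characteristic polynomial of rowmotion acting on it.

\end{document}
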